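\documentclass[12pt,journal]{IEEEtran}
\onecolumn
\usepackage{amsmath,amsthm,amssymb,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{construction}{Construction}[section]
\newtheorem{problem}{Problem}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Set systems with strongly restricted intersections modulo any integer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q\ge2$ and $\alpha=(a_1,\ldots,a_k)\in\Z_q^k$. A family of sets is $\alpha$-intersecting if, for each $i\le k$, any $i$ distinct members have $a_i$ common points modulo $q$. The maximum size $f_\alpha(q,n)$ of such a family on $n$ points was recently determined asymptotically for $q=2$. We treat every modulus. To each nonconstant pattern we attach an explicit integer $r\le k/2$, and we show that $f_\alpha(q,n)\sim(r!\,n/c_\alpha)^{1/r}$ for a constant $c_\alpha$. When $k=2r$ we have $c_\alpha=1$ whatever the residues are, by a construction from symmetric designs. Our main result is that for long patterns the problem is rigid. If $k\ge 3er+3\log_2q$, where $e$ is the largest exponent in the factorization of $q$, we find the exact number of points needed for $m$ sets, for every $m\ge k$, and show that the extremal family is unique. The proof rests on a bound for the Hilbert function of the support of a null design. We also treat two open problems in which some intersections are only required to be nonzero modulo $q$.
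\end{abstract}

\section{Introduction}

An oddtown is a family of sets of odd size in which any two members meet in an even number of points. An eventown is defined in the same way with sets of even size. Berlekamp~\cite{Ber} and Graver~\cite{Gra} showed by linear algebra that on $n$ points these families have at most $n$ and $2^{\lfloor n/2\rfloor}$ members, respectively. The bounds are attained by singletons and by unions of disjoint pairs.

For a modulus $q>2$, the obvious construction need not be the best. Frankl and Odlyzko~\cite{FO} used Hadamard matrices to build eventowns modulo $q$ that are exponentially larger than the family of unions of disjoint $q$-sets. On the other hand, Gishboliner, Sudakov and Tomon~\cite{GST} proved that the latter family is optimal once all intersections of at most $k$ members have size divisible by $q$, with $k$ large in terms of $q$. This paper shows that both phenomena occur for general intersection patterns.

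The following definition is due to Johnston and O'Neill~\cite{JO} for $q=2$. Let $\alpha=(a_1,\ldots,a_k)\in\Z_q^k$. A family $\mathcal F\subseteq2^{[n]}$ is {\it $\alpha$-intersecting modulo $q$} if $|F_1\cap\cdots\cap F_i|\equiv a_i\pmod q$ for every $i\in[k]$ and all distinct $F_1,\ldots,F_i\in\mathcal F$. Let $f_\alpha(q,n)$ be the maximum size of such a family. Conversely, let $n_\alpha(q,m)$ be the least $n$ for which such a family with $m$ members exists. Constant patterns give eventown problems, so we consider nonconstant ones.

O'Neill and Verstra\"ete~\cite{OV} studied the binary patterns $(1,\ldots,1,0,\ldots,0)$, and the binary patterns of length at most four were handled in~\cite{JO}. Wei, Zhang and Ge~\cite{WZG} considered a prime modulus $p$. They proved that for each $c>0$ the number of patterns with $f_\alpha(p,n)=\Omega(n^c)$ is bounded independently of $k$. They also proved that $f_\alpha(p,n)=\Theta(n^{1/t})$ if $k\ge2t$ and $a_t\ne a_{t+1}=\cdots=a_k$, and they found the leading constant when $a_t-a_{t+1}=1$. Recently Dong, Ouyang and Wei~\cite{DOW} determined $f_\alpha(2,n)$ asymptotically for all binary patterns.

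To state our results, for $s\ge1$, $t\ge0$ and $s+t\le k$ put
\begin{equation}\label{eq_b}
b_{s,t}=\sum_{h=0}^t(-1)^h\binom th a_{s+h}.
\end{equation}
By inclusion and exclusion, this is the number modulo $q$ of points that lie in $s$ given members of an $\alpha$-intersecting family and in none of $t$ other given members. The {\it level} of $\alpha$ is
$$r=\max\{\min(s,t):b_{s,t}\ne0\},$$
with $r=0$ for the zero pattern. Thus $2r\le k$, and $r=0$ exactly when $\alpha$ is constant. For $r\ge1$, the {\it leading pair} of $\alpha$ is
$$(u,v)=\begin{cases}(b_{r,r},\,0)&\text{if }k=2r,\\ (b_{r,r+1},\,b_{r+1,r})&\text{if }k>2r.\end{cases}$$
The {\it grade} $g$ is the number of nonzero entries in this pair. We will see that $g\in\{1,2\}$. The words level and grade are taken from~\cite{DOW}, where the same invariants are defined for $q=2$ through a special basis of $\F_2^k$. Whenever a residue is used as an integer, we mean its representative in $[0,q-1]$.

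Our first result gives the growth of $f_\alpha(q,n)$ for all moduli and all nonconstant patterns.

\begin{theorem}\label{thm_asym}
Let $q\ge2$, and let $\alpha\in\Z_q^k$ have level $r\ge1$, leading pair $(u,v)$ and grade $g$. There is a constant $c_\alpha$, depending only on $q,k,r,u,v$, such that $g\le c_\alpha\le u+v$ and
$$f_\alpha(q,n)\sim(r!\,n/c_\alpha)^{1/r}.$$
Moreover,
\begin{itemize}
\item[(1)] if $k=2r$, then $c_\alpha=1$;
\item[(2)] if $k=2r+1$ and $u=v$, then $c_\alpha=2$.
\end{itemize}
\end{theorem}

For $q=2$ we have $g=u+v$, and Theorem~\ref{thm_asym} is the theorem of~\cite{DOW}. For $q>2$ the two bounds on $c_\alpha$ can differ. The bound $u+v$ comes from the families of~\cite{JO,WZG,DOW} with repeated points, and parts (1) and (2) show that these families can waste a factor of $q-1$ in the number of points. Part (1) covers a fraction $1-1/q$ of all patterns of any given even length.

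Our second and main result is that for long patterns not even one point can be saved. For $m\ge k>2r$, define $u_1,\ldots,u_r,v_0,\ldots,v_r\in\Z_q$ by
\begin{equation}\label{eq_uv}
u_j=\sum_{i=j}^r(-1)^{i-j}\binom{m-r-1-j}{i-j}b_{i,r+1},\qquad
v_j=\sum_{i=j}^r(-1)^{i-j}\binom{m-r-1-j}{i-j}b_{r+1,i}.
\end{equation}

\begin{theorem}\label{thm_main}
Let $q\ge2$, and let $e$ be the largest exponent in the prime factorization of $q$. Let $\alpha\in\Z_q^k$ have level $r\ge1$, and let $m\ge k$. If
$$k\ge3er+3\log_2q\qquad\text{or}\qquad k\ge2er+2\sqrt{m\ln q},$$
then
$$n_\alpha(q,m)=\sum_{j=1}^ru_j\binom mj+\sum_{j=0}^rv_j\binom mj,$$
and the extremal family is unique up to a permutation of the ground set. In particular, $c_\alpha=u+v$ whenever $k\ge3er+3\log_2q$.
\end{theorem}

There is no assumption here that $m$ is large, and $k$ may grow with $m$. By part (1) of Theorem~\ref{thm_asym}, some lower bound on $k-2r$ is necessary. For example, the patterns with $a_t\ne a_{t+1}=\cdots=a_k$ from~\cite{WZG} have level $t$ and leading pair $(u,0)$, where $u=a_t-a_{t+1}$. For them we obtain
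$$f_\alpha(q,n)\sim(t!\,n)^{1/t}\ \text{ if }k=2t,\qquad f_\alpha(q,n)\sim(t!\,n/u)^{1/t}\ \text{ if }k\ge3et+3\log_2q.$$

The key to Theorem~\ref{thm_main} is Lemma~\ref{lem_null}. It says that on the support of any null design of strength $k$ over a field, the polynomials of degree at most $r$ span a fraction of all dimensions that is exponentially small in $k-3r$. We prove this by averaging over lexicographic orders, which turns the dimension into a sum of densities of $3$-wise intersecting families.

Since $k$ may grow, our arguments also apply to the approximation of symmetric functions by polynomials. In characteristic $p$ this subject was studied by Srinivasan~\cite{Sri}, who determined the necessary degree up to a constant factor. The next statement compares arbitrary and symmetric polynomials of the same degree.

\begin{corollary}\label{cor_sym}
Let $\F$ be a field, let $0\le d<m$, and let $\Phi:\{0,1\}^m\to\F$ be symmetric. Let $\Delta$ and $\Delta_{\rm sym}$ be the Hamming distances from $\Phi$ to the polynomials of degree at most $d$ and to the symmetric ones among them.
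\begin{itemize}
\item[(1)] We have $\Delta_{\rm sym}\le2\big(\frac m{d+1}\big)^2\Delta$.
\item[(2)] Suppose that a symmetric polynomial of degree at most $d$ agrees with $\Phi$ at all points whose weight is within $d/2+\sqrt m$ of $m/2$. Then it is the unique polynomial of degree at most $d$ nearest to $\Phi$.
\end{itemize}
\end{corollary}

Finally, as in~\cite{JO}, an entry $a_i=\star$ asks only that the $i$-wise intersections be nonzero modulo $q$. Wei, Zhang and Ge~\cite[Problem VI.3]{WZG} asked for an analog of their finiteness theorem for patterns with stars. The patterns themselves cannot be bounded in number, since all $2^k$ patterns in $\{1,\star\}^k$ admit exponentially large families. Theorem~\ref{thm_star} in the Appendix shows that their sets of zero positions are bounded in number. Johnston and O'Neill~\cite[Problem 1]{JO} asked for the value of $f_{(0,0,\star)}(3,n)$, which they placed between $\Omega(n)$ and $O(n^2)$. Theorem~\ref{thm_43} shows that it is $\Omega(n^{4/3})$.

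Two things are not achieved here. We do not find $c_\alpha$ for all lengths between $2r$ and $3er+3\log_2q$, and we do not find the exponent of $f_{(0,0,\star)}(3,n)$.

Section~\ref{sec_con} gives our two constructions, and Section~\ref{sec_lem} proves three lemmas. Theorem~\ref{thm_asym} is proved in Section~\ref{sec_asym}. Theorem~\ref{thm_main} and Corollary~\ref{cor_sym} are proved in Section~\ref{sec_main}. Section~\ref{sec_end} lists open problems, and the Appendix deals with stars.

Notations: a subset of $[m]$ is identified with its characteristic vector. Polynomials are regarded as functions on $\{0,1\}^m$, so that $x_i^2=x_i$, and $x_S=\prod_{i\in S}x_i$. Throughout, $R$ is $\Z_q$ or a field. Level, leading pair and grade are defined for patterns in $R^k$ as above. In asymptotic statements $q$ and $k$ are fixed.

\section{Two Constructions}\label{sec_con}

We describe a family by the sizes of the regions of its Venn diagram. A {\it weighting} on $[m]$ is a function $\mu:2^{[m]}\to R$. For a polynomial $P$, write $\mu[P]=\sum_X\mu(X)P(X)$. We say that $\mu$ {\it realizes} $\alpha\in R^k$ if $\mu[x_S]=a_{|S|}$ whenever $1\le|S|\le k$. In this case
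\begin{equation}\label{eq_venn}
\mu\Big[x_S\prod_{i\in T}(1-x_i)\Big]=b_{|S|,|T|}
\end{equation}
for disjoint $S\ne\emptyset$ and $T$ with $|S|+|T|\le k$. We write $\mu\equiv_k\nu$ if $\mu[P]=\nu[P]$ for all $P$ of degree at most $k$, constants included. If two weightings realize the same pattern of length $k$, then they become equivalent in this sense after the value of one of them at $\emptyset$ is changed.

For $R=\Z_q$, the {\it cost} $\|\mu\|$ is the sum of the values of $\mu$, taken as integers in $[0,q-1]$. Clearly $\|\mu+\nu\|\le\|\mu\|+\|\nu\|$ and $|\supp\mu|\le\|\mu\|\le(q-1)|\supp\mu|$.

Sets $F_1,\ldots,F_m$ give a weighting, in which $\mu(X)$ counts modulo $q$ the points that lie in $F_i$ exactly for $i\in X$. Conversely, every weighting $\mu$ arises from sets on $\|\mu\|$ points. If $\mu$ realizes a nonconstant $\alpha$ and $m\ge k$, then these sets are distinct, because $F_i=F_j$ would give $a_s=a_{s+1}$ for all $s<k$. Hence in this case
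$$n_\alpha(q,m)=\min\{\|\mu\|:\mu\text{ is a weighting on $[m]$ that realizes }\alpha\}.$$

\begin{construction}\label{con_layer}
Let $\Lambda_j$ be the weighting on $[m]$ equal to $1$ on the $j$-subsets and to $0$ elsewhere. For coefficients $u_j,v_j\in R$, let
$$\sigma=\sum_{j=1}^ru_j\Lambda_j+\sum_{j=0}^rv_j\Lambda_{m-j}.$$
\end{construction}

The weightings $\Lambda_j$ and $\Lambda_{m-j}$ correspond to the two families in~\cite[Construction II.1]{WZG}. The next lemma extends the decomposition of binary patterns in~\cite{DOW}.

\begin{lemma}\label{lem_layer}
Let $\alpha\in R^k$ have level $r$, and let $m\ge k$. Then $\alpha$ is realized by a weighting $\sigma$ from Construction~\ref{con_layer}. If $r\ge1$, we can take $(u_r,v_r)=(u,v)$, and this pair is nonzero. If $k>2r$, the coefficients are given by \eqref{eq_uv}.
\end{lemma}
\begin{proof}
We use induction on $r$. For $r=0$ take $\sigma=a_1\Lambda_m$. Let $r\ge1$. By \eqref{eq_b} we have $b_{s,t}=b_{s+1,t}+b_{s,t+1}$ whenever $s+t<k$, and $b_{s,t}=0$ when $s,t>r$. It follows that
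$$b_{r,t}=u\quad(t>r),\qquad b_{s,r}=v\quad(s>r),\qquad b_{r,r}=u+v.$$
For $k=2r$ only the last equation is present, and it holds by definition. Since the level is $r$, we get $(u,v)\ne(0,0)$.

By \eqref{eq_venn}, the pattern of $\Lambda_r$ has $b_{r,t}=1$, and $b_{s,t}=0$ for $s>r$. The pattern of $\Lambda_{m-r}$ has $b_{s,r}=1$, and $b_{s,t}=0$ for $t>r$. So subtracting the pattern of $u\Lambda_r+v\Lambda_{m-r}$ from $\alpha$ leaves a pattern of level less than $r$, and the induction hypothesis applies.

Now let $k>2r$. A set of size at least $m-r$ meets every $(r+1)$-set, and a set of size at most $r$ contains none. So \eqref{eq_venn} gives
$$b_{i,r+1}=\sum_{j=i}^r\binom{m-r-1-i}{j-i}u_j\quad(1\le i\le r),\qquad
b_{r+1,i}=\sum_{j=i}^r\binom{m-r-1-i}{j-i}v_j\quad(0\le i\le r).$$
Binomial inversion yields \eqref{eq_uv}.
\end{proof}

The second construction avoids paying for the multiplicity $u$. The use of Hadamard designs for this purpose goes back to~\cite{FO}.

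\begin{construction}\label{con_design}
Take the incidence matrix of a symmetric $(w,\kappa,\lambda)$-design, and append fewer than $q$ all-one columns so that their number is congruent to $-\lambda$ modulo $q$. The resulting $0$-$1$ matrix $M$ has $w$ rows and fewer than $w+q$ columns, and $MM^{T}\equiv(\kappa-\lambda)I\pmod q$.
\end{construction}

\begin{lemma}\label{lem_design}
For every $u\in\Z_q$ and $\varepsilon>0$, there are an integer $w$ and a weighting $\eta$ on $[w]$ such that $\eta\equiv_2u\Lambda_1$ and $\|\eta\|\le(1+\varepsilon)w$.
\end{lemma}
\begin{proof}
Call $u$ {\it cheap} if there is a sequence of $0$-$1$ matrices $M$ with $w\to\infty$ rows and at most $(1+o(1))w$ columns such that $MM^T\equiv uI\pmod q$. Kronecker products show that a product of cheap residues is cheap. A projective plane of prime order $\ell$ has $\kappa-\lambda=\ell$. So every unit is cheap, by Construction~\ref{con_design} and Dirichlet's theorem.

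For general $u$, choose an integer $y$ by the Chinese remainder theorem as follows. Let $p^a$ exactly divide $q$. If $p\mid u$, require $y\equiv u\pmod{p^a}$. Otherwise require $y\equiv2\pmod p$ if $p=3$, and $y\equiv1\pmod p$ if $p\ne3$. Then $u$ is a unit multiple of $y$ in $\Z_q$, and $4y-1$ is coprime to $4q$. So there are infinitely many primes $\ell\equiv4y-1\pmod{4q}$. For these, the Paley design with parameters $(\ell,\frac{\ell-1}2,\frac{\ell-3}4)$ has $\kappa-\lambda=\frac{\ell+1}4\equiv y\pmod q$. Hence $y$ is cheap, and so is $u$.

Let $\eta(X)$ count the columns of $M$ equal to $X$. Then $\eta[x_i]=u$ and $\eta[x_ix_j]=0$ for $i\ne j$. Changing $\eta(\emptyset)$ adds less than $q$ to the cost, so it suffices to take $w$ large.
\end{proof}

\section{Three Lemmas}\label{sec_lem}

The first lemma is an oddtown bound that applies directly to every pattern. It uses ballot sets and the standard polytabloids of a two-row Specht module; see~\cite{HR} for ballot sets in a related setting. The idea of splitting the ground set along one member appears in~\cite{JO}.

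\begin{lemma}[Rank Lemma]\label{lem_rank}
Let $\alpha\in R^k$ have level $r\ge1$ and grade $g$, and let $m\ge k$. Every weighting $\mu$ on $[m]$ that realizes $\alpha$ satisfies
$$|\supp\mu|\ge g\cdot\frac{m-2r}m\binom mr.$$
\end{lemma}
\begin{proof}
We first prove the following claim. If $M\ge2r$ and a weighting $\nu$ on $[M]$ realizes a pattern of length $2r$ with $\beta:=b_{r,r}\ne0$, then $|\supp\nu|\ge N:=\binom Mr-\binom M{r-1}$.

Call $T=\{t_1<\cdots<t_r\}\subseteq[M]$ a {\it ballot set} if $t_i\ge2i$ for all $i$. There are $N$ ballot sets. For such a set let $t_i'$ be the $i$-th smallest element outside $T$, so that $t_i'<t_i$, and put $P_T=\prod_{i=1}^r(x_{t_i}-x_{t_i'})$.

Consider the matrix with entries $\nu[x_UP_T]$, where $U$ and $T$ are ballot sets. Suppose that $U$ contains both or neither of $t_i,t_i'$ for some $i$. Then $x_UP_T=x_{t_i}G-x_{t_i'}G$, where $G$ has degree at most $2r-1$ and is unchanged by swapping these two variables. On polynomials of degree at most $2r$, the functional $\nu[\cdot]$ is invariant under permutations of the variables. So the entry is $0$. Otherwise $U$ consists of one element from each pair, and the entry is $\pm\beta$ by \eqref{eq_venn}. In this case either $U=T$, or $U$ has a smaller sum of elements than $T$.

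Thus the matrix is $\beta$ times a unitriangular matrix, and its columns generate $(\beta R)^N$. This module cannot be generated by fewer than $N$ elements. However, it lies in the module generated by the vectors $(x_U(X))_U$ with $X\in\supp\nu$. Over $\Z_q$ or a field, a submodule of a module with $s$ generators can be generated by $s$ elements. The claim follows.

If $k=2r$, then $g=1$. Apply the claim to $\mu$, and note that $\binom mr-\binom m{r-1}\ge\frac{m-2r}m\binom mr$.

If $k>2r$, split $\mu$ into its parts on the sets avoiding $m$ and on the sets containing $m$, and regard both as weightings on $[m-1]$. By \eqref{eq_venn} they realize patterns of length $2r$, with $\beta=u$ and $\beta=v$, respectively. So $g$ of the two parts have support of size at least $\binom{m-1}r-\binom{m-1}{r-1}=\frac{m-2r}m\binom mr$.
\end{proof}

The second lemma gives the existence of the constant $c_\alpha$. We use R\"odl's theorem~\cite{Rod}: for fixed $w>r$, there is a family of $w$-subsets of $[m]$ that covers every $r$-subset at most once and leaves only $o(m^r)$ of them uncovered.

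\begin{lemma}[Limit Lemma]\label{lem_limit}
Fix $k\ge2r\ge2$ and $u,v\in\Z_q$. Let $\tau_m=u\Lambda_r+v\Lambda_{m-r}$ on $[m]$, and let $N(m)=\min\{\|\mu\|:\mu\equiv_k\tau_m\}$. Then $N(m)/\binom mr$ converges as $m\to\infty$.
\end{lemma}
\begin{proof}
Fix $w\ge k$. Let $\tau'$ be the weighting on $[w+1]$ that gives weight $u$ to every $r$-subset $T$ of $[w]$ and weight $v$ to its complement $[w+1]\setminus T$. It differs from $\tau_{w+1}$ on at most $2\binom w{r-1}$ sets. So there is $\mu'\equiv_k\tau'$ with $\|\mu'\|\le N(w+1)+2q\binom w{r-1}$.

For a $w$-set $W\subset[m]$, let $\pi:[m]\to[w+1]$ map $W$ bijectively to $[w]$ and everything else to $w+1$. Transfer weightings from $[w+1]$ to $[m]$ by moving the weight of $X$ to $\pi^{-1}(X)$. This does not increase cost. It preserves $\equiv_k$, since $x_S(\pi^{-1}(X))=x_{\pi(S)}(X)$. It sends $\tau'$ to the part of $\tau_m$ carried by the $r$-subsets of $W$ and their complements in $[m]$.

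Add up the transfers of $\mu'$ over all members $W$ of R\"odl's family. For each uncovered $r$-set $T$, add weight $u$ at $T$ and weight $v$ at $[m]\setminus T$. The result is equivalent to $\tau_m$. Hence
$$\limsup_{m\to\infty}\frac{N(m)}{\binom mr}\le\frac{N(w+1)+2q\binom w{r-1}}{\binom wr}.$$
The lower limit of the right side as $w\to\infty$ is $\liminf N(m)/\binom mr$, which is finite.
\end{proof}

A weighting $\theta$ with $\theta\equiv_k0$ is called a {\it null design of strength $k$}. Frankl and Pach~\cite{FP} showed that a nonzero one is supported on at least $2^{k+1}$ sets. We need a bound that compares the support with its rank. For a field $\F$ and $A\subseteq2^{[m]}$, let $h_A(r)$ be the dimension of the space of functions on $A$ given by polynomials over $\F$ of degree at most $r$.

Recall that $\mathcal U\subseteq2^{[m]}$ is {\it $j$-wise $t$-intersecting} if any $j$ members, not necessarily distinct, have at least $t$ common elements. Put $\gamma=(\sqrt5-1)/2$. We use two classical bounds, valid for all $t\ge1$.
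\begin{itemize}
\item[(F)] A $3$-wise $t$-intersecting family has at most $\gamma^t2^m$ members (Frankl~\cite{Fra}).
\item[(K)] A $2$-wise $t$-intersecting family has at most $\exp(-t^2/(2m))\,2^m$ members.
\end{itemize}
For (K), Katona~\cite{Kat} gives the bound $\sum_{i\ge(m+t)/2}\binom mi$ when $m+t$ is even and $2\sum_{i\ge(m-1+t)/2}\binom{m-1}i$ when $m+t$ is odd. One then applies Hoeffding's inequality.

\begin{lemma}[Null Design Lemma]\label{lem_null}
Let $R=\Z_{p^e}$ and $\F=\F_p$ for a prime $p$, or let $R=\F$ be any field and $e=1$. Let $A$ be the support of a null design $\theta:2^{[m]}\to R$ of strength $k$, and let $r\ge0$.
\begin{itemize}
\item[(1)] If $k\ge3er$, then $h_A(r)\le\gamma^{\,k+1-3er}\,|A|$.
\item[(2)] If $k\ge2er$, then $h_A(r)\le\exp\big(-\frac{(k+1-2er)^2}{2m}\big)\,|A|$.
\end{itemize}
\end{lemma}
\begin{proof}
For $X\in A$ and $i\in[m]$, let $A_i(X)$ consist of those $Y\in A$ whose first disagreement with $X$ is in coordinate $i$. These sets partition $A\setminus\{X\}$. Let $\mathcal U_X$ be the family of all $I\subseteq[m]$ for which some polynomial over $\F$ of degree at most $r$ is nonzero at $X$ and vanishes on $A_i(X)$ for every $i\notin I$.

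First, we claim that
\begin{equation}\label{eq_avg}
h_A(r)=\sum_{X\in A}\frac{|\mathcal U_X|}{2^m}.
\end{equation}
For $Z\in\{0,1\}^m$, let $Y$ precede $X$ if $Y$ agrees with $Z$ in the first coordinate where $X$ and $Y$ differ. This is a linear order on $A$. By row reduction, $h_A(r)$ is the number of $X\in A$ for which some polynomial of degree at most $r$ is nonzero at $X$ and vanishes at all predecessors of $X$. The predecessors of $X$ form the union of the $A_i(X)$ with $X_i\ne Z_i$. Therefore
$$h_A(r)=\big|\{X\in A:\{i:X_i=Z_i\}\in\mathcal U_X\}\big|.$$
For fixed $X$ and uniformly random $Z$, the set $\{i:X_i=Z_i\}$ is a uniformly random subset of $[m]$. Averaging over $Z$ proves \eqref{eq_avg}.

Next, let $I_1,\ldots,I_j\in\mathcal U_X$. Take polynomials $P_1,\ldots,P_j$ witnessing this, and lift their coefficients to $R$ without increasing the degree. Let $I=I_1\cap\cdots\cap I_j$ and
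$$P=(P_1\cdots P_j)^e\prod_{i\in I\cap X}x_i\prod_{i\in I\setminus X}(1-x_i).$$
The value $P(X)$ is a unit of $R$. Let $Y\in A_i(X)$. If $i\in I$, then the linear factor in $x_i$ vanishes at $Y$. If $i\notin I$, then some $P_l(Y)$ is zero in $\F$, so $P_l(Y)^e=0$ in $R$. Thus $P$ vanishes on $A\setminus\{X\}$, and $\theta[P]=\theta(X)P(X)\ne0$. Since $\theta$ has strength $k$, this forces $jer+|I|\ge k+1$.

We have shown that every $\mathcal U_X$ is $j$-wise $(k+1-jer)$-intersecting. Now substitute (F) or (K) in \eqref{eq_avg}.
\end{proof}

Counting dimensions in a fixed lexicographic order is standard, see for example~\cite{FRR}. Isolating a point by a product of low-degree polynomials is also familiar from the decoding of Reed--Muller codes~\cite{ASW}. The additional step here is the average \eqref{eq_avg}, which makes intersection theorems applicable.

\section{A Proof of Theorem~\ref{thm_asym}}\label{sec_asym}

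We first extend Lemma~\ref{lem_design} from level one to every level.

\begin{lemma}\label{lem_critical}
Fix $r\ge1$ and $u\in\Z_q$. For every $\varepsilon>0$ there are arbitrarily large $m$ and weightings $\mu$ on $[m]$ such that $\mu\equiv_{2r}u\Lambda_r$ and $\|\mu\|\le(1+2\varepsilon)\binom mr$.
\end{lemma}
\begin{proof}
For weightings $\nu$ and $\nu'$ on disjoint subsets $I$ and $J$ of $[m]$, let $\nu\otimes\nu'$ be the weighting on $[m]$ that gives weight $\nu(X)\nu'(Y)$ to $X\cup Y$, for $X\subseteq I$ and $Y\subseteq J$. Then $(\nu\otimes\nu')[x_S]$ equals $\nu[x_{S\cap I}]\,\nu'[x_{S\cap J}]$ if $S\subseteq I\cup J$, and it is $0$ otherwise. Write $\Lambda_j^J$ for the indicator of the $j$-subsets of $J$.

Take $w$ and $\eta$ from Lemma~\ref{lem_design}, and let $m$ be a large multiple of $w$. Implied constants may depend on $w$. Cut $[m]$ into consecutive intervals $I_1,\ldots,I_{m/w}$ of length $w$, and let $J_l$ be the union of the intervals after $I_l$. Sorting the $r$-sets by their smallest element gives
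$$u\Lambda_r=\sum_l\big(u\Lambda_1^{I_l}\big)\otimes\Lambda_{r-1}^{J_l}+\rho.$$
Here $\rho$ is carried by the $O(m^{r-1})$ sets whose two smallest elements lie in the same interval.

Let $\eta_l$ be a copy of $\eta$ on $I_l$, and put $\xi_l=u\Lambda_1^{I_l}-\eta_l$, so that $\xi_l\equiv_20$. We choose weightings $\zeta_l$ on $J_l$ such that
\begin{equation}\label{eq_err}
\xi_l\otimes\Lambda_{r-1}^{J_l}\equiv_{2r}\xi_l\otimes\zeta_l.
\end{equation}
If $r=1$, take $\zeta_l=0$. If $r\ge2$, a monomial of degree at most $2r$ can give a nonzero value on either side only if it has at least three variables in $I_l$, and hence at most $2r-3$ in $J_l$. So it is enough that $\zeta_l\equiv_{2r-3}\Lambda_{r-1}^{J_l}$. Every pattern of length $2r-3$ has level at most $r-2$. Hence Lemma~\ref{lem_layer}, with an adjustment at $\emptyset$, provides such a $\zeta_l$ with support of size $O(m^{r-2})$. When $|J_l|<2r-3$ we simply take $\zeta_l=\Lambda_{r-1}^{J_l}$.

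By \eqref{eq_err}, the weighting
$$\mu=\sum_l\eta_l\otimes\Lambda_{r-1}^{J_l}+\sum_l\xi_l\otimes\zeta_l+\rho$$
satisfies $\mu\equiv_{2r}u\Lambda_r$. Its cost is at most
$$(1+\varepsilon)\sum_lw\binom{|J_l|}{r-1}+O(m^{r-1})\le(1+\varepsilon)\binom mr+O(m^{r-1}),$$
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_asym}]
Let $\tau_m$ and $N(m)$ be as in the limit lemma, and put $c_\alpha=\lim N(m)/\binom mr$. By Lemma~\ref{lem_layer}, some realization of $\alpha$ differs from $\tau_m$ on $O(m^{r-1})$ sets. Adding or subtracting this difference, and adjusting the value at $\emptyset$, shows that $n_\alpha(q,m)=N(m)+O(m^{r-1})$. Hence $n_\alpha(q,m)/\binom mr\to c_\alpha$.

The rank lemma gives $c_\alpha\ge g$, and $N(m)\le\|\tau_m\|$ gives $c_\alpha\le u+v$. Since $f_\alpha(q,n)$ is the largest $m$ with $n_\alpha(q,m)\le n$, we obtain $f_\alpha(q,n)\sim(r!\,n/c_\alpha)^{1/r}$.

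If $k=2r$, then $\tau_m=u\Lambda_r$. So $c_\alpha\le1$ by Lemma~\ref{lem_critical}, which proves (1).

Let $k=2r+1$ and $u=v$, so that $g=2$. Take $\mu$ from Lemma~\ref{lem_critical} and put $\theta=\mu-u\Lambda_r$. For a weighting $\nu$ write $\bar\nu(X)=\nu([m]\setminus X)$. Since $\theta\equiv_{2r}0$, for $|S|\le2r+1$ we have
$$\bar\theta[x_S]=\theta\Big[\prod_{i\in S}(1-x_i)\Big]=(-1)^{|S|}\theta[x_S].$$
Thus $\theta+\bar\theta\equiv_{2r+1}0$, that is, $\mu+\bar\mu\equiv_k\tau_m$. This gives $c_\alpha\le2$ and proves (2).
\end{proof}

\section{A Proof of Theorem~\ref{thm_main}}\label{sec_main}

Let $B^-=\{X:|X|\le r\}$ and $B^+=\{X:|X|\ge m-r\}$. The matrix $(x_S(X))_{S,X\in B^-}$ is unitriangular. So over any field, every function on $B^-$ is a polynomial of degree at most $r$. The same holds for $B^+$, by the substitution $x_i\mapsto1-x_i$. Consequently, for every $A\subseteq2^{[m]}$,
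\begin{equation}\label{eq_balls}
|A\cap(B^-\cup B^+)|\le2h_A(r).
\end{equation}
Together with the null design lemma, this says that a null design of high strength lives almost entirely outside the sets used by Construction~\ref{con_layer}.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Either hypothesis implies $k>2r$. So Lemma~\ref{lem_layer} gives a realization $\sigma$ of $\alpha$ with coefficients \eqref{eq_uv}. It is supported on $B^-\cup B^+$, it vanishes at $\emptyset$, and $\|\sigma\|$ is the claimed value of $n_\alpha(q,m)$.

Let $\mu\ne\sigma$ be another realization with $\mu(\emptyset)=0$. We show that $\|\mu\|>\|\sigma\|$. Let $\theta$ be obtained from $\mu-\sigma$ by changing its value at $\emptyset$ so that $\theta[1]=0$. Then $\theta$ is a nonzero null design of strength $k$ over $\Z_q$. Put $A=\supp\theta$ and $B=A\cap(B^-\cup B^+)$.

Compare the values of $\mu$ and $\sigma$ as integers. They agree outside $A$. On $A\setminus B$ we have $\sigma=0$ and $\mu\ge1$. On $B$ we have $\mu-\sigma\ge-(q-1)$. Hence
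\begin{equation}\label{eq_gain}
\|\mu\|-\|\sigma\|\ge|A|-q|B|.
\end{equation}

For each prime power $p^a$ exactly dividing $q$, let $A_p$ be the support of $\theta$ modulo $p^a$. Then $A$ is the union of the sets $A_p$. Apply the null design lemma to $\theta$ modulo $p^a$, noting that $a\le e$. Under the first hypothesis we use part (1) and $\gamma^3<1/4$. Under the second we use part (2). In both cases, over $\F_p$,
$$h_{A_p}(r)<q^{-2}|A|.$$
If $q$ has $\omega$ distinct prime factors, then $2\omega\le2^\omega\le q$. So \eqref{eq_balls} gives
$$|B|\le\sum_p2h_{A_p}(r)<2\omega q^{-2}|A|\le|A|/q.$$
By \eqref{eq_gain}, $\|\mu\|>\|\sigma\|$.

Finally, consider an $\alpha$-intersecting family of $m$ sets on $n\le\|\sigma\|$ points. Its weighting, with the value at $\emptyset$ replaced by $0$, has cost at most $n$, and so it equals $\sigma$. Thus for every $X$, the region of the Venn diagram indexed by $X$ has at least $\sigma(X)$ points. It follows that $n=\|\sigma\|$ and that each region has exactly $\sigma(X)$ points. This determines the family up to a permutation of the ground set. The statement about $c_\alpha$ follows from $(u_r,v_r)=(u,v)$.
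\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_sym}]
Put $k=m-d-1$. For a function $P$ on the cube, let $\widetilde P$ be the weighting $X\mapsto(-1)^{|X|}P(X)$. Since $\sum_X(-1)^{|X|}x_S(X)=0$ for $S\ne[m]$, every $P$ of degree at most $d$ satisfies $\widetilde P\equiv_k0$. The converse holds by a dimension count.

(1) The weighting $\widetilde\Phi$ realizes a pattern in $\F^k$. Let $r$ be its level, with $r=0$ if $k=0$. Lemma~\ref{lem_layer}, with an adjustment at $\emptyset$, gives a symmetric function $E$ supported on $B^-\cup B^+$ such that $\widetilde E\equiv_k\widetilde\Phi$. Then $\Phi-E$ is symmetric of degree at most $d$. Comparing with a geometric series, we get
$$\Delta_{\rm sym}\le2\sum_{j=0}^r\binom mj\le\frac{2m}{m-2r}\binom mr.$$
If $r=0$, this proves the claim, because $\Delta=0$ implies $\Delta_{\rm sym}=0$. Let $r\ge1$. For every $P$ of degree at most $d$, the weighting $\widetilde\Phi-\widetilde P$ realizes the same pattern as $\widetilde\Phi$. So $\Delta\ge\frac{m-2r}m\binom mr$ by the rank lemma. It remains to note that $m-2r\ge m-k=d+1$.

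(2) Let $P^*$ be the given polynomial, and now let $r$ be the largest integer less than $(m-d)/2-\sqrt m$. If $r<0$, then $\Phi=P^*$. Otherwise $\Phi-P^*$ is supported on $B^-\cup B^+$. Let $P\ne P^*$ have degree at most $d$, let $A$ be the support of $P-P^*$, and put $B=A\cap(B^-\cup B^+)$. The set $A$ supports a null design of strength $k$, and $k+1-2r>2\sqrt m$. By \eqref{eq_balls} and part (2) of the null design lemma, $|B|\le2\exp(-2)|A|<|A|/2$. The distance from $\Phi$ to $P$ exceeds its distance to $P^*$ by at least $|A\setminus B|-|B|$, which is positive.
\end{proof}

\section{Conclusion}\label{sec_end}

For every modulus and every nonconstant pattern, we found the order of $f_\alpha(q,n)$ and showed that it has a leading constant. At the shortest length $k=2r$, the linear algebra bound is asymptotically attained with the help of symmetric designs. For long patterns, the construction from complete layers is exactly optimal and is the only extremal family. The following questions remain.

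\begin{itemize}
\item[(1)] For a fixed level and leading pair, $c_\alpha$ is nondecreasing in $k$ and eventually equals $u+v$. We do not know how it gets there.
\begin{problem}
Determine $c_\alpha$ for $2r<k<3er+3\log_2q$.
\end{problem}

\item[(2)] A subcube of dimension $k+1$ supports a null design of strength $k$, and it may be extremal for Lemma~\ref{lem_null}. If so, then for squarefree $q$ the conclusion of Theorem~\ref{thm_main} would hold as soon as $k\ge2r+C(\sqrt{r\log q}+\log q)$, for an absolute constant $C$.
\begin{problem}
Let $A$ be the support of a null design of strength $k\ge2r$ over a field. Is it true that $h_A(r)\le2^{-k-1}\sum_{j=0}^r\binom{k+1}j\,|A|$?
\end{problem}

\item[(3)] For patterns with stars, even the exponent is unknown.
\begin{problem}
Close the gap between the bounds $\Omega(n^{4/3})$ and $O(n^2)$ for $f_{(0,0,\star)}(3,n)$.
\end{problem}
\end{itemize}

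\appendices
\section{Patterns with stars}

For $\alpha\in(\Z_q\cup\{\star\})^k$, let $z(\alpha)\in\{0,1\}^k$ have a $1$ exactly in the positions where $\alpha$ has a $0$.

\begin{theorem}\label{thm_star}
Let $q$ be a power of a prime $p$, and let $c>0$. For every $k$, the patterns $\alpha\in(\Z_q\cup\{\star\})^k$ with $f_\alpha(q,n)=\Omega(n^c)$ have at most $2^{2\lfloor(q-1)/c\rfloor+1}$ different vectors $z(\alpha)$. In particular, at most this many of them lie in $\{0,\star\}^k$.
\end{theorem}
\begin{proof}
For an integer $y\ge1$ we have $\sum_{j<q}(-1)^j\binom yj=(-1)^{q-1}\binom{y-1}{q-1}$. By Lucas' theorem, this is $1$ modulo $p$ if $q\mid y$ and $0$ otherwise. The sum is also $1$ for $y=0$.

Let $F_1,\ldots,F_m\subseteq[n]$ be $\alpha$-intersecting, with $m\ge k$. For each $Y\subseteq[n]$ with $|Y|<q$, put weight $(-1)^{|Y|}$ on the set $\{i:Y\subseteq F_i\}$. The resulting weighting realizes $z(\alpha)$ over $\F_p$, and its support has size $O(n^{q-1})$. If $z(\alpha)$ has level $r\ge1$ over $\F_p$, then the rank lemma gives $m=O(n^{(q-1)/r})$.

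So $f_\alpha(q,n)=\Omega(n^c)$ implies that $z(\alpha)$ has level at most $\ell=\lfloor(q-1)/c\rfloor$. The equations $b_{s,\ell+1}=0$ for $s\ge\ell+1$ then determine $z(\alpha)$ from its first $2\ell+1$ entries.
\end{proof}

The next construction indexes the sets by words and applies a low-degree function to their coordinatewise equality pattern. This idea is in the spirit of Grolmusz~\cite{Gro}.

\begin{theorem}\label{thm_43}
We have $f_{(0,0,\star)}(3,n)=\Omega(n^{4/3})$.
\end{theorem}
\begin{proof}
Let $V=[Q]^4$. We construct a weighting on $V$ over $\F_3$, of cost $O(Q^3)$, whose value on $x_S$ is zero for $|S|\in\{1,2\}$ and nonzero for $|S|=3$. The corresponding $Q^4$ sets are then distinct, and they form the required family.

The {\it type} of an ordered triple of words in $V$ is a string $\tau\in\{0,\mathtt a,\mathtt b,\mathtt c,\mathtt d\}^4$. We put $\tau_i=0$ if the three words agree in position $i$, and $\tau_i=\mathtt d$ if they are all different there. Otherwise $\tau_i$ is $\mathtt a$, $\mathtt b$ or $\mathtt c$, according to whether the first, second or third word is the odd one out. Two of the words coincide exactly when $\tau$ lies in $\{0,\mathtt a\}^4\cup\{0,\mathtt b\}^4\cup\{0,\mathtt c\}^4$. We call such types {\it degenerate}. For $J\subseteq[4]$, let $\tau_J$ be $\tau$ with the entries outside $J$ replaced by $0$.

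First, we define a function $\psi$ from types to $\F_3$. Fix a tournament on $[4]$ that contains a directed $4$-cycle. Put $\epsilon_{ij}=1$ if $i\to j$, and $\epsilon_{ij}=-1$ if $j\to i$. Then $\epsilon_{ij}+\epsilon_{ji}=0$, and $\sum_{j\ne i}\epsilon_{ij}=\pm1$ for each $i$. For a type with at least one zero entry, put
\begin{itemize}
\item $\psi(\tau)=0$ if $\tau$ is degenerate;
\item $\psi(\tau)=-1$ if $\tau$ contains $\mathtt d$, or contains all of $\mathtt a,\mathtt b,\mathtt c$;
\item $\psi(\tau)=1$ if $\tau$ consists of two zeros and two different letters from $\{\mathtt a,\mathtt b,\mathtt c\}$;
\item $\psi(\tau)=\epsilon_{ij}$ in the remaining case, where one letter occurs twice, another occurs only in position $i$, and the zero is in position $j$.
\end{itemize}
Let $S_l=\sum_{|J|=l}\psi(\tau_J)$. For a type with no zero entry, put
\begin{equation}\label{eq_psi}
\psi(\tau)=S_3-S_2+S_1.
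\end{equation}
Equation \eqref{eq_psi} also holds when $\tau$ has a zero entry, since the terms of $\sum_{J\subseteq[4]}(-1)^{|J|}\psi(\tau_J)$ then cancel in pairs. The function $\psi$ is invariant under permutations of $\mathtt a,\mathtt b,\mathtt c$, and it vanishes on degenerate types. The table lists the nondegenerate types without zeros, up to the order of the positions and the names of $\mathtt a,\mathtt b,\mathtt c$.
$$\begin{array}{c|cccccccccc}
\tau&\mathtt{aaab}&\mathtt{aabb}&\mathtt{aabc}&\mathtt{daaa}&\mathtt{daab}&\mathtt{dabc}&\mathtt{ddaa}&\mathtt{ddab}&\mathtt{ddda}&\mathtt{dddd}\\\hline
S_3&\pm1&0&-2&-3&-3\pm1&-4&-4&-4&-4&-4\\
S_2&3&4&5&-3&-1&0&-5&-4&-6&-6\\
S_1&0&0&0&-1&-1&-1&-2&-2&-3&-4\\\hline
\psi&\pm1&-1&-1&-1&\pm1&1&-1&1&-1&1
\end{array}$$
So $\psi$ is nonzero on every nondegenerate type.

By \eqref{eq_psi}, it remains to find, for each $J$ with $1\le|J|\le3$, a weighting of cost $O(Q^3)$ whose value on $x_S$ is $0$ for $|S|\in\{1,2\}$ and is $\psi(\tau_J)$ for a $3$-set $S$ of type $\tau$. Partition $[Q]^3$ according to the median of the three entries and the position of each entry below, at or above the median. This gives $O(Q)$ product sets. The letter of the type is constant on each of them, and the partition is invariant under permuting the three entries.

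Taking products over the positions in $J$, we partition $V^3$ into $O(Q^3)$ nonempty boxes $A\times B\times C$, on each of which $\psi(\tau_J)$ is constant. If this constant is nonzero, then no triple in the box has a repeated word, so $A,B,C$ are pairwise disjoint. These boxes therefore fall into orbits of size six under permutations of the three factors. Choose one box from each orbit.

For each chosen box, put weight $1$ on $A\cup B\cup C$, $A$, $B$ and $C$, and weight $-1$ on $A\cup B$, $A\cup C$ and $B\cup C$. For $1\le|S|\le3$, the value of this weighting on $x_S$ is $1$ if $S$ has one word in each of $A,B,C$, and $0$ otherwise. Multiplying by the constant of the box and summing over the chosen boxes gives the required weighting.
\end{proof}

\end{document}
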